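\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}

\newcommand{\HH}{\mathrm{H}^2_{\ell}(G)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bo}{\mathcal{B}_{\mathrm{odd}}(G)}
\newcommand{\Oc}{\operatorname{Out}_{\mathrm c}(G)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title[The group of invariant Drinfeld twists]
{The structure of the group of invariant Drinfeld twists on a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

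\begin{document}

\begin{abstract}
We study the group $\HH$ of classes of invariant Drinfeld twists on the algebra of a finite group $G$ of arbitrary order. The $R$-matrices of invariant alternating forms generate a normal subgroup satisfying $(xy)^3=x^3y^3$, and no further identity holds in general. Those of odd order form a commutative Moufang loop, which need not be associative. We express the product of $\HH$ through this loop and a subgroup attached to the prime $2$, whose elements we describe. This gives the image of the Guillot--Kassel map for every $G$, and the whole group law when the Sylow $2$-subgroups of $G$ are abelian. We also prove that $\HH$ is nilpotent-by-abelian modulo a normal subgroup consisting of class-preserving outer automorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

Our purpose is to describe the group structure of $\HH$, the group of equivalence classes of invariant Drinfeld twists on the algebra of a finite group~$G$. This is the second lazy cohomology group of the Hopf algebra of functions on $G$; see \cite{BC,GK}.

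Let $\B(G)$ be the set of abelian normal subgroups $A$ of $G$ equipped with an invariant non-degenerate alternating form $b$ on $\wh A$. Guillot and Kassel \cite[Th.~4.5]{GK} constructed a map of sets
\[
\Theta:\HH\to\B(G)
\]
and identified its non-empty fibres with the left cosets of the group $\Oc$ of class-preserving outer automorphisms. They showed that $\Theta$ is onto if $|G|$ is odd, but not in general. Davydov \cite{Da2} proved that, when $|G|$ is prime to $6$, the set $\B(G)$ lifts to an abelian subgroup complementing $\Oc$. For Wall's group of order $32$ see \cite{GM}, and for connected groups see \cite{EG3,NT}. Here we make no assumption on $|G|$.

Our results are the following. Each $(A,b)\in\B(G)$ defines an $R$-matrix, which is itself an invariant twist. We prove that the classes of these $R$-matrices generate a \emph{normal} subgroup $T(G)$ of $\HH$, nilpotent of class at most three, in which
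\[
(xy)^3=x^3y^3 .
\]
This is optimal: every identity valid in all the groups $T(G)$ follows from this one.

Next, the subset $\Bo$ of pairs with $|A|$ odd is a \emph{commutative Moufang loop} under an operation $\circ$ introduced by Davydov. The classes whose image under $\Theta$ is carried by a $2$-group form a subgroup $D(G)$, and $\HH$ is the set $\Bo\times D(G)$ with the product
\[
(R,d)\,(S,e)=\bigl(R\circ{}^dS,\ \kappa(R,{}^dS)\,de\bigr).
\]
Here $\kappa(R,S)$ is an explicit element of $\Oc$ of order dividing $3$. If the Sylow $2$-subgroups of $G$ are abelian, then $\Theta$ is onto and $D(G)$ is an explicit semi-direct product. The group law is thus known for all such groups, among them all groups of odd order.

For arbitrary $G$, we identify the elements of $D(G)$ with the class-preserving isomorphisms from $G$ to the twisted groups of \cite{Da1,EG2,IK}. This characterizes the image of $\Theta$. We also show that the quotient of $\HH$ by the core of $\Oc$ has a nilpotent commutator subgroup. Hence $\HH$ is solvable if and only if $\Oc$ is.

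Examples show that several natural simplifications are false. The loop $\Bo$ can be non-associative. An element of the image of $\Theta$ need not come from a twist on any abelian subgroup. The subgroup $\Oc$ need not be normal, even for $|G|$ prime to $6$. So the decomposition stated as a direct product in the introductions of \cite{Da2,EG3} is only semi-direct.

Two points remain open, both at the prime $2$. For general Sylow $2$-subgroups we have no closed formula for the product inside $D(G)$. Nor do we know whether the forms on a fixed $\wh A$ that lie in the image of $\Theta$ always form a group.

Section~\ref{s1} recalls known facts and lets $\HH$ act on $\B(G)$. Section~\ref{s2} deals with $T(G)$, Section~\ref{s3} with the fibres of $\Theta$, and Section~\ref{s4} with the permutation group induced on $\B(G)$. These results are assembled in Section~\ref{s5}. The examples are in Section~\ref{s6}.

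\subsection*{Convention}
The field $k$ is algebraically closed of characteristic zero, and $G$ is a finite group. We write $O_p(G)$ for its largest normal $p$-subgroup, and $[x,y]=xyx^{-1}y^{-1}$ in any group. If $x$ has odd order, $x^{1/2}$ is its square root in $\langle x\rangle$.

For an abelian group $A$, let $e_\lambda\in k[A]$ be the idempotent on which $A$ acts by $\lambda\in\wh A$. Using the bases $(e_\lambda)$ and $(e_\lambda\otimes e_\mu)$, we view elements of $k[A]$ and $k[A]^{\otimes2}$ as functions on $\wh A$ and $\wh A\times\wh A$. Twists on $k[A]$ are then two-cocycles. If $A$ is normal in $G$, we set $(g\lambda)(x)=\lambda(g^{-1}xg)$.

\section{Invariant twists and $R$-matrices}\label{s1}

We first list what we use from earlier work.

\subsection{The map $\Theta$}
A \emph{twist} is an invertible $F\in k[G]^{\otimes2}$ such that
\[
(F\otimes1)(\Delta\otimes\id)(F)=(1\otimes F)(\id\otimes\Delta)(F).
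\]
For $a\in k[G]^\times$ the gauge transform $(a\otimes a)F\Delta(a)^{-1}$ is again a twist. Put $\delta(a)=(a\otimes a)\Delta(a)^{-1}$. A tensor is \emph{invariant} if it commutes with $\Delta(k[G])$. The invariant twists form a group, and $\HH$ is its quotient by the central subgroup of all $\delta(a)$ with $a$ central. We write $\ol F$ for the class of~$F$.

For an abelian normal subgroup $A$ and a $G$-invariant bilinear form $b:\wh A\times\wh A\to k^\times$, put
\[
R(A,b)=\sum_{\lambda,\mu}b(\lambda,\mu)\,e_\lambda\otimes e_\mu=\sum_\lambda e_\lambda\otimes r(\lambda).
\]
Here $r:\wh A\to A$ is the $G$-equivariant homomorphism given by $\mu(r(\lambda))=b(\lambda,\mu)$. The following facts are known.

\begin{enumerate}
\item[(F1)] The $R(A,b)$ are the universal $R$-matrices of $k[G]$. They satisfy $(\Delta\otimes\id)(R)=R_{13}R_{23}$ and $(\id\otimes\Delta)(R)=R_{13}R_{12}$. If $R$ is one of them and $F$ is an invariant twist, then $F_{21}RF^{-1}$ is another \cite[Sect.~4.1--4.4]{GK}.
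\item[(F2)] Each $R(A,b)$ with $b$ alternating comes from a unique pair in which $b$ is non-degenerate \cite[Sect.~4.5]{GK}. We therefore identify $\B(G)$ with the set of all $R(A,b)$ with $b$ alternating, possibly degenerate.
\item[(F3)] Every twist with $F_{21}=F$ is of the form $\delta(a)$; see \cite{EG1} and \cite[Sect.~4.2]{GK}.
\item[(F4)] The twist $\delta(a)$ is invariant if and only if $a$ normalizes $G$. The map $\ad(a)\mapsto\ol{\delta(a)}$ identifies $\Oc$ with a subgroup of $\HH$ \cite[Prop.~1.7, Sect.~2.2]{GK}.
\item[(F5)] The formula $\Theta(F)=F_{21}F^{-1}$ defines a map $\HH\to\B(G)$ whose non-empty fibres are the left cosets of $\Oc$. In particular $\HH$ is finite \cite[Th.~4.5]{GK}.
\end{enumerate}

Every $R\in\B(G)$ is an invariant twist of finite order with $R_{21}=R^{-1}$, and its powers lie in $\B(G)$. Note also that, for $a$ normalizing $G$, conjugation by $\delta(a)$ acts on invariant tensors as $\ad(a)\otimes\ad(a)$.

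\subsection{An action on $\B(G)$}
For a set of primes $\pi$, let $\B_\pi(G)$ consist of the $R(A,b)\in\B(G)$ with $A$ a $\pi$-group. Elements attached to different primes commute, since the subgroups $O_p(G)$ do. The primary decomposition of $A$ gives a unique factorization $R=\prod_pR_p$, so that $\B(G)=\prod_p\B_p(G)$. Put $R_\pi=\prod_{p\in\pi}R_p$.

\begin{lem}\label{action}
(a) The formula $F*R=F_{21}RF^{-1}$ defines an action of $\HH$ on $\B(G)$, and $\Theta(F)=F*1$.

(b) The component $(F*R)_p$ depends only on $F$ and $R_p$. Thus $\HH$ acts on each factor $\B_\pi(G)$. For $R\in\B_\pi(G)$ this action is given by
\begin{equation}\label{affine}
(F*R)_\pi=\Theta(F)_\pi\,FRF^{-1}.
\end{equation}
\end{lem}

\begin{proof}
(a) Twists $\delta(a)$ with $a$ central act trivially. By (F1), it remains to see that alternating forms are sent to alternating forms. Let $\tau$ be the flip of $k[G]^{\otimes2}$, on which tensors act by left multiplication. The trace of $\tau R(A,b)$ is $|G:A|\sum_\lambda b(\lambda,\lambda)$. As the values of $b$ are roots of unity, this equals $|G|$ exactly when $b$ is alternating. The trace is preserved because $\tau(F*R)=F(\tau R)F^{-1}$.

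(b) The projection of $G$ onto $G/\prod_{q\ne p}O_q(G)$ sends $R$ and $R_p$ to the same tensor, and it is injective on $O_p(G)$. Applying it to $F*R$ proves the first claim. If $R\in\B_\pi(G)$, it follows that $F*R=\Theta(F)\,FRF^{-1}$ has the same components as $\Theta(F)$ outside $\pi$. Cancelling them gives \eqref{affine}.
\end{proof}

\section{The group generated by the $R$-matrices}\label{s2}

Let $T(G)$ be the subgroup of $\HH$ generated by all $\ol R$ with $R\in\B(G)$. We obtain its structure from a commutator formula. For groups of odd order such commutators were studied in \cite{Da2}, where cubic class-preserving automorphisms also appear; a Lie algebra version is in \cite[Sect.~2.4]{EG3}. The proof below works at all primes.

\subsection{Commutators}
Let $R=R(A,b)\in\B(G)$, let $B$ be any abelian normal subgroup, and put $C=A\cap B$. Then $C$ is central in $AB$, and the commutator map $A\times B\to C$ is bilinear.

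\begin{lem}\label{conj}
(a) For $y\in B$ the expression $\lambda'([r(\lambda),y])$ is symmetric in $\lambda,\lambda'\in\wh A$. It therefore depends only on their restrictions $\gamma,\gamma'$ to $C$. As a function of $y$ it is a character $\nu_{\gamma,\gamma'}$ of $B$.

(b) The tensor $R$ normalizes $k[B]^{\otimes2}$. If $\Phi\in k[B]^{\otimes2}$ and $\mu,\mu'\in\wh B$ restrict to $\gamma,\gamma'\in\wh C$, then
\[
(R\Phi R^{-1})(\mu,\mu')=\Phi(\mu\,\nu_{\gamma,\gamma'}^{-1},\ \mu'\nu_{\gamma,\gamma'}).
\]
\end{lem}

\begin{proof}
(a) We have $y\lambda=\lambda\lambda_y$, where $\lambda_y(x)=\lambda([x,y])$. The equivariance of $r$ gives $r(\lambda_y)=[r(\lambda),y]^{-1}$. Hence
\[
\lambda'([r(\lambda),y])=b(\lambda_y,\lambda')^{-1}=b(\lambda',\lambda_y)=\lambda([r(\lambda'),y]).
\]

(b) Let $Z_y\in k[C]^{\otimes2}$ be the function $(\gamma,\gamma')\mapsto\nu_{\gamma,\gamma'}(y)$. Then
\[
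R(1\otimes y)R^{-1}=\sum_\lambda e_\lambda\otimes[r(\lambda),y]\,y=Z_y(1\otimes y).
\]
Since $R$ commutes with $y\otimes y$, we also have $R(y\otimes1)R^{-1}=Z_y^{-1}(y\otimes1)$. This proves the formula for $\Phi=y\otimes y'$, and linearity does the rest.
\end{proof}

Now let $S=R(B,b')\in\B(G)$, with associated map $s:\wh B\to B$. For $\gamma_1,\gamma_2,\gamma_3\in\wh C$ set
\[
t(\gamma_1,\gamma_2,\gamma_3)=\gamma_3([r(\lambda),s(\mu)]),
\]
where $\lambda\in\wh A$ extends $\gamma_1$ and $\mu\in\wh B$ extends $\gamma_2$. Lemma~\ref{conj}\,(a), applied to $R$ and to $S$, shows that $t$ is well defined and symmetric in all three variables. It is trilinear and $G$-invariant.

\begin{prop}\label{comm}
The commutator $[R,S]$ lies in $k[C]^{\otimes2}$ and is given by
\begin{equation}\label{cubic}
[R,S](\gamma,\gamma')=t(\gamma,\gamma,\gamma')\,t(\gamma,\gamma',\gamma').
\end{equation}
It commutes with $R$ and $S$. Its class lies in $\Oc$ and has order dividing~$3$.
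\end{prop}

\begin{proof}
With $\nu=\nu_{\gamma,\gamma'}$, Lemma~\ref{conj}\,(b) yields
\[
(RSR^{-1})(\mu,\mu')=b'(\mu\nu^{-1},\mu'\nu)=b'(\mu,\mu')\,\nu(s(\mu))\,\nu(s(\mu')),
\]
which is \eqref{cubic}. So $[R,S]$ is central in $k[AB]^{\otimes2}$, and it is a symmetric invariant twist. The function $\zeta(\gamma)=t(\gamma,\gamma,\gamma)$ is $G$-invariant, hence is a central unit of $k[G]$. Expanding $\zeta(\gamma\gamma')$ gives $\delta(\zeta)=[R,S]^{-3}$.
\end{proof}

We denote the class of $[S,R]$ by $\kappa(R,S)\in\Oc$. To write it as an automorphism, use the fact that the symmetric cocycle \eqref{cubic} is a coboundary, and choose $u:\wh C\to k^\times$ with
\[
u(\gamma\gamma')=u(\gamma)\,u(\gamma')\,t(\gamma,\gamma,\gamma')\,t(\gamma,\gamma',\gamma').
\]
Then $[S,R]=\delta(u)$. By (F4), $\kappa(R,S)$ is represented by $g\mapsto c_gg$, where $c_g\in C$ is defined by $\gamma(c_g)=u(\gamma)/u(g^{-1}\gamma)$.

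\subsection{The structure of $T(G)$}
For elements $x,y$ of a group, with $x$ of odd order, put
\[
x\circ y=x^{1/2}\,y\,x^{1/2}.
\]
If $[x,y]$ commutes with $x$ and $y$, then for all integers $n$,
\begin{equation}\label{baer}
x\circ y=xy\,[y,x]^{1/2}\qquad\text{and}\qquad(x\circ y)^n=x^n\circ y^n.
\end{equation}
For $R,S\in\Bo$ we have $R\circ S=R^{-1/2}*S$. Hence $\B_\pi(G)$ is stable under $\circ$ for every set $\pi$ of odd primes. This is the operation of \cite[Sect.~6]{Da2}, written for $R$-matrices.

\begin{prop}\label{T}
The group $T(G)$ is normal in $\HH$ and nilpotent of class at most $3$. Its commutator subgroup is an elementary abelian $3$-group. The map $(x,y,z)\mapsto[[x,y],z]$ is trilinear and alternating on $T(G)$, and $(xy)^3=x^3y^3$.
\end{prop}

\begin{proof}
Normality follows from $FRF^{-1}=\Theta(F)^{-1}(F*R)$ and Lemma~\ref{action}.

Let $X_p$ be the image of $\B_p(G)$ in $\HH$, and $T_p=\langle X_p\rangle$. These subgroups commute with one another and generate $T(G)$. By Lemma~\ref{conj}\,(b), the conjugates of $R(A,b)$ by products of elements of $\B(G)$ stay in the commutative algebra $k[A]^{\otimes2}$. So the normal closure in $T_p$ of any element of $X_p$ is an abelian $p$-group. It follows that $T_p$ is a $p$-group and that $T(G)=\prod_pT_p$. For $p\ne3$, Proposition~\ref{comm} shows that $T_p$ is abelian.

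For $T_3$ we adapt the proof of Levi's theorem on $2$-Engel groups \cite{Le}. The set $X_3$ is stable under $\circ$, and $x\circ y\equiv xy$ modulo commutators. Hence $X_3$ maps \emph{onto} $T_3/[T_3,T_3]$. Let $\mathfrak l=\bigoplus_n\mathfrak l_n$ be the graded Lie ring of the lower central series of $T_3$. Since the normal closures above are abelian, $[[v,x],x]=0$ for all $v\in\mathfrak l$ and all $x\in\mathfrak l_1$. The left-normed bracket $[x_1,\dots,x_n]$ on $\mathfrak l_1$ thus vanishes when two adjacent arguments agree, so it is alternating. The Jacobi identity now gives
\[
[[x_1,x_2],[x_3,x_4]]=2\,[x_1,x_2,x_3,x_4].
\]
The even permutation $(13)(24)$ fixes the right side and negates the left. Therefore $4\,\mathfrak l_4=0$. As $T_3$ is a $3$-group, $\mathfrak l_4=0$ and $T_3$ has class at most $3$.

The triple commutator of $T_3$ is now the bracket $\mathfrak l_1^3\to\mathfrak l_3$, so it is trilinear and alternating. In particular any two elements commute with their commutator. The group $[T_3,T_3]$ is abelian and is generated by conjugates of the $[x,y]$ with $x,y\in X_3$. Its exponent therefore divides $3$. Finally, $(xy)^3=x^3y^3[y,x]^3=x^3y^3$.
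\end{proof}

\subsection{A commutative Moufang loop}
A \emph{commutative Moufang loop} is a set with a commutative operation $\circ$ that has a unit and bijective translations, and satisfies
\[
(x\circ y)\circ(x\circ z)=(x\circ x)\circ(y\circ z).
\]
For $R\in\Bo$ let $\sigma(R)\in T(G)$ be the class of $R^{-1/2}$. We have $\Theta(\sigma(R))=R$, so $\sigma$ is injective. The proof of the next result is Bruck's construction of such loops from groups \cite{Br}.

\begin{prop}\label{loop}
The set $\Bo$ is a commutative Moufang loop under $\circ$. It is associative if and only if $T(G)$ has class at most $2$. Moreover,
\begin{equation}\label{prod}
\sigma(R)\,\sigma(S)=\sigma(R\circ S)\,\kappa(R,S).
\end{equation}
\end{prop}

\begin{proof}
Translation by $R^{-1}$ inverts translation by $R$, and $1$ is a unit. By Proposition~\ref{comm} and \eqref{baer}, we have $\sigma(R\circ S)=\sigma(R)\circ\sigma(S)$. We may therefore compute in $\prod_{p\ne2}T_p$, which is generated by the image of $\sigma$.

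In this group commutators have order dividing $3$, so $x\circ y=xy[x,y]=y\circ x$. For $x=\sigma(R)$ and $y=\sigma(S)$ we have $[y,x]=\kappa(R,S)^{1/4}=\kappa(R,S)$. This gives \eqref{prod}.

For any $x,y,z$ put $w=[[x,y],z]$. The identity $[ab,z]=[a,[b,z]]\,[b,z]\,[a,z]$ gives $[xy,z]=w^{-1}[x,z][y,z]$, and then $[x\circ y,z]=[x,z][y,z]$. Consequently,
\begin{align*}
x\circ(y\circ z)&=xyz\,[x,y][x,z][y,z],\\
(x\circ y)\circ z&=w\,xyz\,[x,y][x,z][y,z],\\
(x\circ y)\circ(x\circ z)&=x^2yz\,[y,x][x,z]^2[y,z].
\end{align*}
The first two lines give the criterion for associativity. Since $[y,x]=[x,y]^2$, the third line equals the first with $x$ replaced by $x^2=x\circ x$.
\end{proof}

\section{Twisted groups and the fibres of $\Theta$}\label{s3}

We now turn to a description of $\Theta^{-1}(R)$ that does not require a square root of $R$. Fix $R=R(A,b)\in\B(G)$. Choose a bilinear form $c$ on $\wh A$, not necessarily invariant, with $b(\lambda,\mu)=c(\mu,\lambda)/c(\lambda,\mu)$; one may take it triangular in a cyclic decomposition of $\wh A$. The corresponding twist $J\in k[A]^{\otimes2}$ satisfies $J_{21}J^{-1}=R$.

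\subsection{The group $G_R$}
Let $G_R\subset k[G]^\times$ be the set of products $zg$, where $g\in G$ and $z\in k[A]^\times$ satisfies
\begin{equation}\label{GR}
\frac{z(\lambda)z(\mu)}{z(\lambda\mu)}=\frac{c(g^{-1}\lambda,g^{-1}\mu)}{c(\lambda,\mu)}.
\end{equation}
The right side is a symmetric cocycle, because $b$ is invariant. For each $g$ the solutions $z$ thus form a coset of $A$, and $|G_R|=|G|$. Equation~\eqref{GR} says that $x=zg$ satisfies $J^{-1}\Delta(x)J=x\otimes x$. Group-like elements are linearly independent. So $G_R$ is the group of all group-like elements for this coproduct, and it is a basis of $k[G]$. It is the group isocategorical to $G$ constructed in \cite{Da1,EG2,IK}.

Call an expression $zg$ \emph{reduced} if $z(\lambda)=1$ whenever $g\lambda=\lambda$. Every element of $G_R$ has one. Indeed, by \eqref{GR} the function $z$ is a character on the subgroup fixed by $g$. It agrees there with some $x\in A$, and $(zx^{-1})(xg)$ is reduced.

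For any character $\chi$ of $G$ we have $\chi(e_\lambda g)=\chi(e_\lambda ge_\lambda)=0$ unless $g\lambda=\lambda$. Hence
\begin{equation}\label{char}
\chi(zg)=\chi(g)\qquad\text{if $zg$ is reduced.}
\end{equation}
We call an isomorphism $\psi:G\to G_R$ \emph{class-preserving} if each $\psi(g)$ has a reduced expression $zg'$ with $g'$ conjugate to $g$ in $G$.

\begin{prop}\label{fibre}
(a) The invariant twists $F$ with $\Theta(F)=R$ are the tensors $J\delta(a)$, where $a\in k[G]^\times$ and $aGa^{-1}=G_R$.

(b) The map $J\delta(a)\mapsto\ad(a)$ induces a bijection from $\Theta^{-1}(R)$ to the set of class-preserving isomorphisms $G\to G_R$ modulo inner automorphisms of $G$.
\end{prop}

\begin{proof}
(a) Let $F$ be an invariant twist with $\Theta(F)=R$. The product of a twist by an invariant twist is a twist, so $J^{-1}F$ is one. It is symmetric, and (F3) gives $F=J\delta(a)$.

Now let $a$ be any unit and $F=J\delta(a)$. For $x=aga^{-1}$ with $g\in G$, we have $F\Delta(x)F^{-1}=J(x\otimes x)J^{-1}$. Such elements $x$ span $k[G]$, so $F$ is invariant if and only if $aGa^{-1}=G_R$. In that case
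\[
F^{-1}=\Delta(a)^{-1}F^{-1}\Delta(a)=(a\otimes a)^{-1}J^{-1}\Delta(a)
\]
is a gauge transform of $J^{-1}$. Thus $F^{-1}$ and $F$ are invariant twists, and $\Theta(F)=J_{21}J^{-1}=R$.

(b) An isomorphism $\psi:G\to G_R$ extends to an automorphism of the algebra $k[G]$. By \eqref{char}, $\psi$ is class-preserving if and only if this automorphism fixes all irreducible characters. By the Skolem--Noether theorem, this means that it is inner. Finally, $\delta(a)=\delta(a')$ if and only if $a^{-1}a'\in G$. So $J\delta(a)$ and $J\delta(a')$ have the same class exactly when $a^{-1}a'$ is the product of a central unit and an element of $G$.
\end{proof}

\subsection{The split case}
The criterion becomes simpler when $A$ has a complement.

\begin{prop}\label{split}
Suppose that $G=A\rtimes Q$. Then $R(A,b)$ lies in the image of $\Theta$ if and only if it is the image of an invariant twist belonging to $k[A]^{\otimes2}$.
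\end{prop}

\begin{proof}
Assume that $aGa^{-1}=G_R$. The projection $k[G]\to k[Q]$ maps $G_R$ onto $Q$, and it is injective on $aQa^{-1}$. Thus $aQa^{-1}=\{z_qq:q\in Q\}$ for a one-cocycle $z:Q\to k[A]^\times$. Let $\chi$ be the character of the module $k[A]$, with $A$ acting by multiplication and $Q$ by conjugation. Summing $\chi$ over $aQa^{-1}$ and over $Q$ gives
\[
\sum_{q\in Q}\ \sum_{q\lambda=\lambda}z_q(\lambda)=\sum_{q\in Q}\ \sum_{q\lambda=\lambda}1.
\]
The terms on the left are roots of unity, so they all equal $1$. Shapiro's lemma, applied to each $Q$-orbit of $\wh A$, shows that $z$ is a coboundary. Hence $G_R=uGu^{-1}$ with $u\in k[A]^\times$, and $J\delta(u)$ is the required twist. The converse is clear.
\end{proof}

\section{The permutation group induced on $\B(G)$}\label{s4}

In this section we filter the action of Lemma~\ref{action} by a chief series
$1=N_0\subset\dots\subset N_m=G$.

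Fix a prime $p$. Put $V_i=N_{i+1}/N_i$, and write $X^{ij}$ for the image of $X\in k[G]^{\otimes2}$ in $k[G/N_i]\otimes k[G/N_j]$. If $V_i$ and $V_j$ are $p$-groups, let $W_{ij}\subset k[V_i]\otimes k[V_j]$ be the group of $G$-invariant bilinear maps $\wh V_i\times\wh V_j\to k^\times$. Otherwise let $W_{ij}=1$. In both cases the exponent of $W_{ij}$ divides $p$. We shall use the standard fact that nilpotent normal subgroups centralize all chief factors.

\begin{lem}\label{layer}
Let $R,S\in\B_p(G)$ and $i,j<m$. If $R^{i+1,j}=S^{i+1,j}$ and $R^{i,j+1}=S^{i,j+1}$, then $Y=(R^{-1}S)^{ij}$ belongs to $W_{ij}$.
\end{lem}

\begin{proof}
Dropping the superscripts, we obtain from (F1)
\begin{equation}\label{Y}
(\Delta\otimes\id)(Y)=R_{23}^{-1}Y_{13}S_{23},\qquad(\id\otimes\Delta)(Y)=R_{12}^{-1}Y_{13}S_{12}.
\end{equation}
In the first equation, project the first factor to $k[G/N_{i+1}]$. Then $Y_{13}$ becomes $1$, and the right side becomes $1\otimes Y$. Writing $Y=\sum_gg\otimes y_g$, we see that $y_g=0$ for $g\notin V_i$. The same argument with the second equation gives $Y\in k[V_i]\otimes k[V_j]$.

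The tensor $Y$ also comes from $k[O_p(G)]^{\otimes2}$. If $V_i$ is not a $p$-group, it meets the image of $O_p(G)$ trivially. Then $Y=1\otimes y_1$, and the first hypothesis forces $Y=1$. The same holds for $V_j$. If both are $p$-groups, then $O_p(G)$ centralizes them, and the right sides of \eqref{Y} equal $Y_{13}Y_{23}$ and $Y_{13}Y_{12}$. So $Y$ is bilinear. It is invariant because $R$ and $S$ are.
\end{proof}

\begin{lem}\label{scalar}
Conjugation by the tensors $F^{ij}$, for $F$ an invariant twist, preserves $W_{ij}$ and induces an abelian group of automorphisms of it.
\end{lem}

\begin{proof}
We may assume that $V_i$ and $V_j$ are $p$-groups. Write $F=J\delta(a)$ as in Proposition~\ref{fibre}, with $J\in k[A]^{\otimes2}$. For $g\in G$ we have $aga^{-1}=zg'$, where $g'$ is conjugate to $g$ and the pair $(z,g')$ satisfies \eqref{GR}.

Suppose first that $g\in N_{i+1}$. Then $g'$ centralizes $A$ modulo $N_i$, so \eqref{GR} shows that the image of $z$ in $k[G/N_i]$ is group-like. The image of $aga^{-1}$ therefore lies in $G/N_i$. It becomes $1$ in $k[G/N_{i+1}]$, so it lies in $V_i$. Thus $\ad(a)$ induces an automorphism $\alpha_i$ of $V_i$.

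Let $\rho$ be the representation of $G$ on $V_i$, and let $E_i$ be the finite field $\End_G(V_i)$. Since $A$ centralizes $V_i$, we have $\alpha_i\rho(g)\alpha_i^{-1}=\rho(g')$ for all $g\in G$. So $\alpha_i$ normalizes $E_i$ and is semilinear for some automorphism $\theta$ of $E_i$. Taking traces over $E_i$ gives
\[
\theta(\Tr\rho(g))=\Tr\rho(g')=\Tr\rho(g).
\]
By the density theorem the $\rho(g)$ span $\End_{E_i}(V_i)$ over $\F_p$. Their traces therefore span $E_i$, and $\theta=\id$. The same holds for $j$.

Elements of $k[V_i]\otimes k[V_j]$ commute with $J^{ij}$, and those of $W_{ij}$ also commute with $\Delta(a)^{ij}$. Hence conjugation by $F^{ij}$ acts on $W_{ij}$ as $\alpha_i\otimes\alpha_j$. It preserves bilinearity, and it preserves invariance because $F$ is invariant. By Schur's lemma, $W_{ij}\cong\Hom_G(\wh V_i,V_j)$ has dimension at most one over $E_j$. The action is $E_j$-linear, so it is by scalars.
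\end{proof}

\begin{prop}\label{pgroup}
The commutator subgroup of $\HH$ acts on $\B_p(G)$ through a $p$-group.
\end{prop}

\begin{proof}
Let $F$ be a product of commutators of invariant twists, inducing on $\B_p(G)$ a permutation $f$ of order $n$ prime to $p$. We must show that $f=\id$. We prove that $f(R)^{ij}=R^{ij}$ for all $R$, by descending induction on $i+j$.

If $i=m$ or $j=m$, both sides equal $1$. Otherwise the induction hypothesis and Lemma~\ref{layer} give $Y=(R^{-1}f(R))^{ij}\in W_{ij}$. By Lemma~\ref{scalar}, $F^{ij}$ commutes with $Y$. Formula \eqref{affine} shows that $f(R)^{-1}f(S)=FR^{-1}SF^{-1}$ for all $R,S\in\B_p(G)$. Hence
\[
\bigl(f^l(R)^{-1}f^{l+1}(R)\bigr)^{ij}=Y\qquad(l\ge0).
\]
The product over $0\le l<n$ gives $Y^n=1$. Since $Y^p=1$, we get $Y=1$. The case $i=j=0$ is the desired conclusion.
\end{proof}

\section{The main theorem}\label{s5}

We can now put the pieces together. Set $D(G)=\Theta^{-1}(\B_2(G))$.

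\begin{thm}\label{main}
Let $G$ be any finite group.

(a) The subgroup $T(G)$ is normal in $\HH$, is nilpotent of class at most $3$, and satisfies $(xy)^3=x^3y^3$. Its commutator subgroup is an elementary abelian $3$-group.

(b) The set $D(G)$ is a subgroup containing $\Oc$. It acts by conjugation, $S\mapsto{}^dS$, on the commutative Moufang loop $\Bo$. The map $(R,d)\mapsto\sigma(R)\,d$ is a bijection $\Bo\times D(G)\to\HH$, under which $\Theta(R,d)=R\,\Theta(d)$ and
\begin{equation}\label{law}
(R,d)\,(S,e)=\bigl(R\circ{}^dS,\ \kappa(R,{}^dS)\,de\bigr).
\end{equation}

(c) The elements of $D(G)$ correspond bijectively to the pairs $(R,\psi)$, where $R\in\B_2(G)$ and $\psi:G\to G_R$ is a class-preserving isomorphism taken modulo inner automorphisms. An element $R\in\B(G)$ lies in the image of $\Theta$ if and only if there is a class-preserving isomorphism $G\to G_{R_2}$.

(d) Assume that the centralizer of $O_2(G)$ has odd index, as is the case when the Sylow $2$-subgroups are abelian. Then $\Theta$ is surjective and
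\[
D(G)\cong H^2\bigl(\wh{O_2(G)},k^\times\bigr)^G\rtimes\Oc
\]
for the natural action of $\Oc$.

(e) Let $K$ be the largest normal subgroup of $\HH$ contained in $\Oc$. Then the commutator subgroup of $\HH/K$ is nilpotent.
\end{thm}

\begin{proof}
(a) This is Proposition~\ref{T}.

(b) By Lemma~\ref{action}, $D(G)$ is the stabilizer of $1$ for the action on the factor $\Bo$. By \eqref{affine} it acts on that factor by conjugation, which preserves $\circ$. For $R\in\Bo$ and $h\in\HH$ we have
\[
\Theta(\sigma(R)^{-1}h)=R^{-1/2}\,\Theta(h)\,R^{-1/2}.
\]
This lies in $\B_2(G)$ if and only if $R$ is the odd component of $\Theta(h)$, and it then equals $\Theta(h)_2$. This proves the bijectivity and the formula for $\Theta$. Since $\sigma(R)\,d\,\sigma(S)\,e=\sigma(R)\,\sigma({}^dS)\,de$, the law \eqref{law} follows from \eqref{prod}.

(c) Combine (b) with Proposition~\ref{fibre}.

(d) The group $A=O_2(G)$ is central in a Sylow $2$-subgroup, hence abelian. So $\B_2(G)$ is the $2$-group $H^2(\wh A,k^\times)^G$ of invariant alternating forms on $\wh A$. Let $n$ be the odd order of $Q=G/C_G(A)$. Let $M$ be the $2$-group of all invariant bilinear forms on $\wh A$, viewed as invariant twists. Then $\Theta:M\to\B_2(G)$ is a homomorphism.

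If $J$ is any bilinear form with $J_{21}J^{-1}=R$, the product of its $Q$-translates lies in $M$ and maps to $R^n$. Since $n$ is odd, $\Theta(M)=\B_2(G)$. By (b), $\Theta$ is onto $\B(G)$.

An element $F\in M$ with $\Theta(F)=1$ is of the form $\delta(z)$ with $z\in k[A]^\times$. Then $F^n=\delta(\prod_{q\in Q}{}^qz)$ has trivial class, and so has $F$, whose order is a power of $2$. The image $\ol M$ of $M$ in $\HH$ is therefore isomorphic to $\B_2(G)$ through $\Theta$. It is normalized by $\Oc$, which acts naturally. By (F5), $D(G)=\ol M\rtimes\Oc$.

(e) The kernel of the action on $\B(G)=\prod_p\B_p(G)$ fixes $1$, so it is contained in $K$. By Proposition~\ref{pgroup}, the commutator subgroup of $\HH$ acts through a subgroup of a direct product of $p$-groups.
\end{proof}

We record three consequences.

\begin{coro}
If $O_2(G)=1$, for instance if $|G|$ is odd, then $\HH$ is the set $\B(G)\times\Oc$ with the product \eqref{law}.
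\end{coro}

\begin{coro}\label{semi}
If $O_3(G)$ is abelian and the centralizer of $O_2(G)$ has odd index, then $\B(G)$ is an abelian group and $\HH\cong\B(G)\rtimes\Oc$.
\end{coro}

\begin{proof}
Here $T_3$ is abelian, hence so is $T(G)$, and $\kappa=1$. The group $M$ in the proof of (d) centralizes $\Bo$. Now apply (b) and (d).
\end{proof}

\begin{coro}
The groups $\HH$ and $\Oc$ have the same non-abelian composition factors, with the same multiplicities. In particular, one is solvable if and only if the other is.
\end{coro}

\begin{proof}
By (e), both are solvable modulo $K$.
\end{proof}

\section{Examples and computations}\label{s6}

The examples below show that the action, the class $3$ and the twisted groups in Theorem~\ref{main} are all needed.

\subsection{A group of order $200$}
Let $G=V\rtimes Q_8$, where $V=\F_5^2$ and the quaternion group $Q_8$ is embedded in $\mathrm{SL}_2(\F_5)$. For comparison, the smallest group with non-abelian $\HH$ given in \cite{GK} has order $2^{15}$.

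\begin{prop}
The group $\HH$ is dihedral of order $10$.
\end{prop}

\begin{proof}
Class-preserving automorphisms of $Q_8$ are inner. By Sylow's theorem, each element of $\Oc$ thus has a representative fixing $Q_8$ pointwise. It acts by a scalar on the absolutely irreducible module $V$, and it is inner exactly when this scalar is $\pm1$.

The scalar $2$ does give a class-preserving automorphism. Indeed, each $q\ne1$ in $Q_8$ acts without non-zero fixed vectors, so $Vq$ lies in a single class. The elements of order $4$ have eigenvalues $\pm2$, and two non-commuting ones share no eigenline, since their commutator is $-1$. The three cyclic subgroups of order $4$ thus account for all six lines of $V$. So every $v\in V$ is conjugate to $2v$.

Hence $\Oc\cong\Z/2$. Its generator acts on $\B(G)\cong\Z/5$ by $b\mapsto b^4=b^{-1}$. Corollary~\ref{semi} completes the proof.
\end{proof}

\subsection{Burnside's groups of order $p^6$}
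Let $p$ be odd and $\F=\F_{p^2}$. Let $G=\F^2\rtimes\F$, where $u\in\F$ acts by $(x,y)\mapsto(x,y+ux)$; compare \cite{Bu}.

\begin{prop}
The subgroup $\Oc$ is not normal in $\HH$.
\end{prop}

\begin{proof}
The invariant symplectic form $\Tr(xy'-x'y)$ on $A=\F^2$ identifies $A$ with $\wh A$ and defines some $R\in\B(G)$. Choose an $\F_p$-linear map $n:\F\to\F$ that is not self-adjoint for the trace form. The automorphism $\varphi(x,y,u)=(x,y+n(x),u)$ does not preserve $R$. It is class-preserving, since it fixes $(0,y,u)$ and acts on $(x,y,u)$ as conjugation by $n(x)/x$ when $x\ne0$. Now $\Theta(\sigma(R)^{-1}\varphi\,\sigma(R))=R^{-1}\circ{}^\varphi R\ne1$.
\end{proof}

\subsection{A non-associative loop}
Let $\F=\F_9$, and take indices modulo $3$. Let $L$ be the Lie algebra over $\F$ with basis $x_1,x_2,x_3,y_1,y_2,y_3,w$ and non-zero brackets
\[
[x_i,x_{i+1}]=y_{i+2},\qquad[y_i,x_i]=w.
\]
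The Jacobi identity reduces to $3w=0$. Grade $L$ by $\Z^3$, giving $x_i$ the $i$-th basis vector as degree. Let $U$ be the quotient of the enveloping algebra by all components whose degree has a coordinate at least $2$. It is a finite ring containing $L$.

Let $L_i$ be the ideal of $L$ spanned by $x_i,y_{i+1},y_{i+2},w$. A product in $U$ with two factors in $L_i$ is zero. So for $u\in L_i$ and $v\in L_j$ the group commutator of $1+u$ and $1+v$ is $1+[u,v]$. The groups $A_i=1+L_i\cong(L_i,+)$ are therefore abelian normal subgroups of the finite $3$-group $G=A_1A_2A_3$. This group is generated by the elements $1+ax_j$ with $a\in\F$.

\begin{prop}\label{sharp}
For this group, $T(G)$ contains the free Burnside group $B(3,3)$ of rank $3$ and exponent $3$. In particular $T(G)$ has class $3$, and the loop $\B(G)$ is not associative.
\end{prop}

\begin{proof}
Write $u\wedge v=u\otimes v-v\otimes u$, and put $\rho_i=x_i\wedge w+y_{i+1}\wedge y_{i+2}$. Conjugation by $1+ax_i$ fixes $\rho_i$. Conjugation by $1+ax_{i+1}$ and by $1+ax_{i+2}$ adds to it, respectively,
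\[
-a\,y_{i+2}\wedge w-a\,w\wedge y_{i+2}=0,\qquad a\,y_{i+1}\wedge w-a\,y_{i+1}\wedge w=0.
\]
So $\rho_i$ is invariant.

Let $\chi(a)=\omega^{\Tr(a)}$, where $\omega\in k$ has order $3$ and $\Tr:\F\to\F_3$ is the trace. Identify $L_i^*$ with $\wh A_i$ by composing with $\chi$. Choose $\iota\in\F$ with $\iota^2=-1$, and set $c_1=c_2=1$ and $c_3=\iota$. The invariant alternating form $\chi(c_i(\lambda\otimes\mu)(\rho_i))$ defines an element $S_i\in\B(G)$ of order $3$. Its associated map is
\[
r_i(\lambda)=1+c_i\bigl(\lambda(x_i)w-\lambda(w)x_i+\lambda(y_{i+1})y_{i+2}-\lambda(y_{i+2})y_{i+1}\bigr).
\]

We have $C=A_1\cap A_2=1+\F y_3+\F w$. Describe $\gamma\in\wh C$ by $(\xi,\eta)=(\gamma(y_3),\gamma(w))$. If $\lambda$ and $\mu$ extend $\gamma$ and $\gamma'$, then
\[
[r_1(\lambda),r_2(\mu)]=1+\eta\eta'y_3+(\xi\eta'+\eta\xi')w.
\]
Thus $t(\gamma,\gamma',\gamma'')=\chi(\xi\eta'\eta''+\eta\xi'\eta''+\eta\eta'\xi'')$, and \eqref{cubic} gives
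\[
[S_1,S_2](\gamma,\gamma')=\chi\bigl(\xi(2\eta\eta'+\eta'^2)+\xi'(\eta^2+2\eta\eta')\bigr).
\]

Now apply Lemma~\ref{conj} to $S_3$ and the abelian normal subgroup $C$. Since $[-\iota\eta x_3,y_3]=\iota\eta w$, the character $\nu$ of that lemma is $(\iota\eta\eta',0)$. Replacing $\xi$ by $\xi-\iota\eta\eta'$ and $\xi'$ by $\xi'+\iota\eta\eta'$, we find
\[
[S_3,[S_1,S_2]](\gamma,\gamma')=\chi\bigl(\iota(\eta^3\eta'-\eta\eta'^3)\bigr).
\]
This function takes the value $\omega^2$ at $(\eta,\eta')=(1,\iota)$ and the value $\omega$ at $(\iota,1)$. It is not symmetric, so its image under $\Theta$ is non-trivial, and so is its class.

By Theorem~\ref{main}\,(a), the classes $\ol{S_1},\ol{S_2},\ol{S_3}$ generate a group of exponent $3$. It is a quotient of $B(3,3)$ in which the triple commutator survives. This commutator generates the centre of the finite $3$-group $B(3,3)$ \cite{LW}, so the quotient map is injective. The last assertion follows from Proposition~\ref{loop}.
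\end{proof}

\begin{coro}
An identity holds in $T(G)$ for all finite groups $G$ if and only if it is a consequence of $(xy)^3=x^3y^3$.
\end{coro}

\begin{proof}
One direction is Theorem~\ref{main}\,(a). Consider an identity valid in all $T(G)$. Since $T(\Z/p\times\Z/p)\cong\Z/p$ for all odd $p$, it holds in all abelian groups. It holds in $B(3,3)$ by Proposition~\ref{sharp}. The normal form of \cite{LW} shows that an element of a free group of exponent $3$ is detected by the retractions onto three of the generators. The identity therefore holds in all groups of exponent $3$. By Alperin's theorem \cite{Al}, any group satisfying $(xy)^n=x^ny^n$ is a quotient of a subgroup of the direct product of an abelian group and two groups of exponents dividing $n$ and $n-1$. Take $n=3$ and note that groups of exponent $2$ are abelian.
\end{proof}

\subsection{A twist that no abelian subgroup supports}
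For $|G|$ odd, every $R(A,b)\in\B(G)$ is the image of an invariant twist in $k[A]^{\otimes2}$ \cite[Th.~4.5\,(c)]{GK}. In view of Proposition~\ref{split}, one might expect the same for every element of the image of $\Theta$, perhaps after enlarging $A$. This is false.

Let $P=\langle v_1,v_2,v_3\rangle\rtimes\langle g\rangle\cong(\Z/2)^3\rtimes\Z/8$, with
\[
gv_1g^{-1}=v_1v_2,\qquad gv_2g^{-1}=v_2v_3,\qquad gv_3g^{-1}=v_3.
\]
Put $A=\langle v_2,v_3\rangle$. The group $P/A\cong\Z/2\times\Z/8$ acts faithfully on $W=\F_{17}^2$, with $v_1$ acting by $\mathrm{diag}(1,-1)$ and $g$ by the scalar $2$. Let $G=W\rtimes P$, and let $R=R(A,b)$ for the non-trivial alternating form $b$ on $\wh A$.

\begin{prop}
The element $R$ lies in the image of $\Theta$. However, no invariant twist $F$ with $\Theta(F)=R$ belongs to $k[B]^{\otimes2}$ for an abelian subgroup $B$ of $G$.
\end{prop}

\begin{proof}
Write $\lambda(v_j)=(-1)^{\lambda_j}$ for $\lambda\in\wh A$, and take $c(\lambda,\mu)=(-1)^{\lambda_2\mu_3}$. Let $d:G\to\Z/8$ be the homomorphism with $d(g)=1$ that kills $W$ and the $v_j$. For $h\in G$ the right side of \eqref{GR} is $(-1)^{d(h)\lambda_3\mu_3}$. The central unit
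\[
\zeta=\frac{1+v_3}2+\sqrt{-1}\;\frac{1-v_3}2
\]
satisfies $\zeta^2=v_3$ and $\delta(\zeta)(\lambda,\mu)=(-1)^{\lambda_3\mu_3}$. So $\psi(h)=\zeta^{d(h)}h$ defines a homomorphism $G\to G_R$. Its kernel lies in $\langle v_3\rangle$, on which it is the identity. Thus $\psi$ is an isomorphism.

We check that $\psi$ is class-preserving. If $d(h)$ is odd, then $h$ fixes only the characters with $\lambda_3=0$, so $\zeta^{d(h)}h$ is reduced. If $d(h)\equiv0\pmod4$, then $\psi(h)=h$. If $d(h)\equiv2\pmod4$, then $\psi(h)=v_3h$. In this last case the eigenvalues of $h$ on $W$ lie in $\{4,-4\}$, so $h$ is conjugate to an element $h'$ of $P$. Since $g^2v_1g^{-2}=v_1v_3$, we have $v_1h'v_1^{-1}=v_3h'$. Hence $h$ is conjugate to $v_3h$. Theorem~\ref{main}\,(c) now gives the first assertion.

Suppose that $F\in k[B]^{\otimes2}$ is an invariant twist with $\Theta(F)=R$ and $B$ abelian. By invariance we may replace $B$ by the intersection of its conjugates. Then $B\subset O_{17}(G)\times O_2(G)=W\times A$. Projecting to $A$ turns $F$ into an invariant cocycle $f$ on $\wh A$ with $f(\mu,\lambda)/f(\lambda,\mu)=b(\lambda,\mu)$. We conclude as in \cite[Lemma~7.4]{GK}: the element $g$ exchanges the two characters $\lambda,\mu$ that are non-trivial on $v_3$, so $f(\lambda,\mu)=f(\mu,\lambda)$, whereas $b(\lambda,\mu)=-1$.
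\end{proof}

The same pair $(A,b)$, with the same induced group of automorphisms, occurs in the dihedral group of order $8$. There it is not in the image of $\Theta$ \cite[Sect.~7.3]{GK}. So no condition on $(A,b)$ and the group of automorphisms induced on $A$ can replace the criterion of Theorem~\ref{main}\,(c).

\begin{thebibliography}{99}

\bibitem{Al} J. L. Alperin, \emph{A classification of $n$-abelian groups}, Canad. J. Math. 21 (1969), 1238--1244.

\bibitem{BC} J. Bichon, G. Carnovale, \emph{Lazy cohomology: an analogue of the Schur multiplier for arbitrary Hopf algebras}, J. Pure Appl. Algebra 204 (2006), 627--665.

\bibitem{Br} R. H. Bruck, \emph{A survey of binary systems}, Springer, Berlin, 1958.

\bibitem{Bu} W. Burnside, \emph{On the outer isomorphisms of a group}, Proc. London Math. Soc. (2) 11 (1913), 40--42.

\bibitem{Da1} A. Davydov, \emph{Galois algebras and monoidal functors between categories of representations of finite groups}, J. Algebra 244 (2001), 273--301.

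\bibitem{Da2} A. Davydov, \emph{Twisted automorphisms of group algebras}, arXiv:0708.2758.

\bibitem{EG1} P. Etingof, S. Gelaki, \emph{The classification of triangular semisimple and cosemisimple Hopf algebras over an algebraically closed field}, Int. Math. Res. Not. 2000, no.~5, 223--234.

\bibitem{EG2} P. Etingof, S. Gelaki, \emph{Isocategorical groups}, Int. Math. Res. Not. 2001, no.~2, 59--76.

\bibitem{EG3} P. Etingof, S. Gelaki, \emph{Invariant Hopf $2$-cocycles for affine algebraic groups}, arXiv:1707.08672.

\bibitem{GM} D. Goswami, K. Maity, \emph{Second invariant cohomology of some finite-dimensional Hopf algebras}, arXiv:2510.08050.

\bibitem{GK} P. Guillot, C. Kassel, \emph{Cohomology of invariant Drinfeld twists on group algebras}, Int. Math. Res. Not. 2010, no.~10, 1894--1939; arXiv:0903.2807.

\bibitem{IK} M. Izumi, H. Kosaki, \emph{On a subfactor analogue of the second cohomology}, Rev. Math. Phys. 14 (2002), 733--757.

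\bibitem{Le} F. W. Levi, \emph{Groups in which the commutator operation satisfies certain algebraic conditions}, J. Indian Math. Soc. 6 (1942), 87--97.

\bibitem{LW} F. Levi, B. L. van der Waerden, \emph{\"Uber eine besondere Klasse von Gruppen}, Abh. Math. Sem. Univ. Hamburg 9 (1933), 154--158.

\bibitem{NT} S. Neshveyev, L. Tuset, \emph{On second cohomology of duals of compact groups}, arXiv:1011.4569.

\end{thebibliography}

\end{document}
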